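\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{adef}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\dm}{\mathcal A}
\newcommand{\res}{\operatornamewithlimits{Res}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{A short proof of the generalized Ramanujan approximation\\ to the exponential function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The asymptotic expansions that extend Ramanujan's approximation to $e^n$ are given a short, self-contained proof. It recovers O'Sullivan's theorems for all complex values of both parameters, with the same closed forms for the coefficients, and it does not use the saddle-point method. Every case comes from subtracting finitely many terms that integrate exactly and bounding what remains with one inequality.
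\end{abstract}

\section{Introduction}

\subsection{Ramanujan's approximation to $e^n$}

For a large integer $n$, about half of $e^n$ comes from the first $n$ terms of its Taylor series. Ramanujan measured the discrepancy with the number $\theta_n$ in
\[
 \sum_{j=0}^{n-1}\frac{n^j}{j!}+\frac{n^n}{n!}\,\theta_n=\frac{e^n}{2},
\]
and found an expansion beginning
\[
 \theta_n=\frac13+\frac{4}{135n}-\frac{8}{2835n^2}+O\left(\frac1{n^3}\right).
\]
Berndt \cite[pp. 181--184]{Ber89} gives the history, including the work of Szeg\"o and Watson. The corresponding problem for $e^{nw}$ with complex $w$ was treated by Buckholtz \cite{Bu63}, whose coefficients were made explicit by Carlitz \cite{Ca65}. O'Sullivan \cite{OS22} allowed the cut-off to move from $n$ to $n+v$ and obtained all the resulting expansions in closed form.

\subsection{The general expansions}

Let $w,v\in\C$ and let $n>0$ be real with $\Re(n+v)>-1$. The functions studied in \cite{OS22} are
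\begin{align}
 S_n(w;v)&:=1+nw\int_0^1 e^{nwt}(1-t)^{n+v}\,dt, \label{S}\\
 T_n(w;v)&:=G_n(w;v)-S_n(w;v), \qquad G_n(w;v):=\frac{e^{nw}}{(nw)^{n+v}}\,\Gamma(n+v+1). \label{T}
\end{align}
In \eqref{T} we need $w\ne0$, and the power is formed with $\arg w\in(-\pi,\pi]$. When $n+v$ is an integer, Taylor's formula with integral remainder shows that
\[
 e^{nw}=\sum_{j=0}^{n+v-1}\frac{(nw)^j}{j!}+\frac{(nw)^{n+v}}{(n+v)!}\,S_n(w;v).
\]
So $S_n$ is the normalized tail of the exponential series and $T_n$ is the normalized partial sum. Ramanujan's $\theta_n$ is the case $v=0$ of
\[
 \theta_n(v):=\tfrac12\bigl(S_n(1;v)-T_n(1;v)\bigr).
\]

The form of the asymptotics is decided by the position of $w$. Let $\mathcal X$ be the set where $|we^{1-w}|>1$; it contains the line $\Re(w)=1$ apart from $w=1$. The other points $w\neq1$ fall into four sets:
\[
\begin{array}{c|cc}
 & \Re(w)<1 & \Re(w)>1\\ \hline
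 |we^{1-w}|<1 & \mathcal Y & \mathcal Z\\
 |we^{1-w}|=1 & \mathcal S & \mathcal T
\end{array}
\]
The main results of \cite{OS22}, its Theorems 5.3 and 5.4, expand $S_n$ and $T_n$ on each of these five sets and at $w=1$. We prove them in full as Theorems \ref{thS} and \ref{thT}. The expansion of $\theta_n(v)$ and Stirling's series for $\Gamma(n+v+1)$ are obtained on the way.

\subsection{Earlier proofs and the present one}

The proof in \cite{OS22} rotates a ray of integration, discards two tails, and then quotes Perron's saddle-point theorem \cite{Pe17} together with a formula for its coefficients. Two proofs of that theorem are given in \cite{OS19}. Both restrict to a small disc and move the path to a ray in the direction of steepest descent. One continues with Cauchy estimates for a Taylor expansion of the integrand. The other, following Olver \cite[p. 125]{Ol74}, inverts the phase and moves the path again. Tails must then be restored to complete the gamma integrals.

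For $w\ne1$ there is also repeated integration by parts. This gives the coefficients recursively, so their closed form has to be found separately, and it fails at $w=1$. In the language of the incomplete gamma function, Nemes \cite{Ne16} gives expansions with error bounds for real $w\ge1$, by steepest descents.

Our argument is the same for $S_n$ and $T_n$, and for $w=1$ and $w\neq1$. The integrals have the form $\int e^{-nf}q\,dt$ over a real interval, with $f=y^\mu$ and $\mu=1$ or $2$. We subtract from $q$ a combination of the functions $y^sy'$ that agrees with it to high order at $t=0$. Two observations let us do this on the whole interval at once.
\begin{enumerate}
\item[(i)] At the far endpoint $\Re(f)$ tends to infinity. Each subtracted term therefore integrates exactly to a gamma value, even when $f$ is complex.
\item[(ii)] On the interval, $\Re(f)$ is at least the phase belonging to $w=1$. One crude bound for the remainder therefore serves for every $w$, including the line $\Re(w)=1$. What it loses is recovered by subtracting more terms.
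\end{enumerate}
As a result no interval is split, no path is moved and no function is inverted.

The ingredients are classical. Lemma \ref{bur} is a finite form of B\"urmann's expansion \cite[Sect. 7.3]{WW}, proved with the residue argument familiar from Lagrange inversion. Fixing a value $n_0$ to secure convergence is the usual device in Watson's lemma, and the coefficient formula \eqref{B} goes back to Perron; see \cite{Ne13,OS19}. The closest method we know is Kaiser's \cite[Sect. 3]{Ka26}, where B\"urmann's expansion is integrated term by term on a small interval, for a positive phase, in order to continue a Mellin transform. What we add is the use of (i) and (ii), which reduces the analysis to Proposition \ref{key}.

\section{De Moivre polynomials and B\"urmann's expansion}

\begin{adef}
For integers $m,k\ge0$, the De Moivre polynomial $\dm_{m,k}(a_1,a_2,\dots)$ is the coefficient of $t^m$ in $(a_1t+a_2t^2+\cdots)^k$.
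\end{adef}

Write $[t^s]$ for the coefficient of $t^s$. Let $\alpha>0$ and $a\ne0$, with $a>0$ unless $\alpha$ is an integer. Since $\Gamma(\alpha)\binom{-\alpha}{k}=(-1)^k\Gamma(\alpha+k)/k!$, the binomial theorem gives
\begin{multline}\label{bin}
 \Gamma(\alpha)\,[t^s]\,\frac{(1-t)^v}{(a+a_1t+a_2t^2+\cdots)^{\alpha}}\\
 =\sum_{m=0}^s(-1)^{s-m}\binom{v}{s-m}\sum_{k=0}^m\frac{(-1)^k\,\Gamma(\alpha+k)}{k!\,a^{\alpha+k}}\,\dm_{m,k}(a_1,a_2,\dots).
\end{multline}

\begin{lemma}\label{bur}
Let $q$ and $y$ be holomorphic at $0$, with $y(0)=0$ and $y'(0)\ne0$. Put $c_s:=\res_{t=0}\,q/y^{s+1}$. Then, for every $N\ge1$, the function
\begin{equation}\label{E}
 E:=q-\sum_{s=0}^{N-1}c_s\,y^sy'
\end{equation}
is $O(|t|^N)$ as $t\to0$.
\end{lemma}

\begin{proof}
The residue of $y^jy'$ at $0$ is $1$ for $j=-1$. For any other integer $j$ it is $0$, because $y^jy'$ is then the derivative of a Laurent series. Hence $E/y^{s+1}$ has residue $c_s-c_s=0$ for $0\le s<N$. If $E$ vanished to exact order $s<N$, this quotient would have a simple pole and so a nonzero residue.
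\end{proof}

\section{One expansion for $S_n(w;v)$ and $T_n(w;v)$}

For real $t<1$ define
\[
 g(t):=-t-\log(1-t),\qquad f(t):=(1-w)t+g(t),
\]
so that $e^{-nf(t)}=e^{nwt}(1-t)^n$. We have $g(t)>0$ for $t\ne0$, and $g(t)=t^2/2+t^3/3+\cdots$ near $0$. Set
\[
 I_n(b):=\int_0^b e^{-nf(t)}(1-t)^v\,dt\qquad(b=1\text{ or }b=-\infty).
\]
For $\Re(w)>0$, Euler's integral $\int_0^\infty e^{-nwz}z^{n+v}\,dz=\Gamma(n+v+1)/(nw)^{n+v+1}$ with $z=1-t$ says that $G_n(w;v)=nw\,(I_n(1)-I_n(-\infty))$. Therefore, by \eqref{S} and \eqref{T},
\begin{equation}\label{ST}
 S_n(w;v)=1+nw\,I_n(1),\qquad -T_n(w;v)=1+nw\,I_n(-\infty),
\end{equation}
the first for all $w$ and the second for $\Re(w)>0$.

Next put
\[
\begin{array}{llll}
 \mu:=1, & a:=1-w, & y(t):=f(t) & \quad\text{if } w\ne1,\\[2pt]
 \mu:=2, & a:=1/2, & y(t):=t\sqrt{g(t)/t^2} & \quad\text{if } w=1.
\end{array}
\]
In both cases $y$ is smooth on $(-\infty,1)$ and $f=y^\mu$. Near $0$,
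\[
 y(t)=t\left(a+\frac{t}{\mu+1}+\frac{t^2}{\mu+2}+\cdots\right)^{1/\mu}.
\]
Let $c_s$ be the numbers of Lemma \ref{bur} for this $y$ and $q=(1-t)^v$, so that $c_s=[t^s]\,(1-t)^v(t/y)^{s+1}$. With $\alpha=(s+1)/\mu$, formula \eqref{bin} gives
\begin{equation}\label{B}
 B_s:=\frac{\Gamma(\alpha)}{\mu}\,c_s
 =\sum_{m=0}^s(-1)^{s-m}\binom{v}{s-m}\sum_{k=0}^m\frac{(-1)^k}{k!}\,\frac{\Gamma(\alpha+k)}{\mu\,a^{\alpha+k}}\,
 \dm_{m,k}\left(\frac1{\mu+1},\frac1{\mu+2},\dots\right).
\end{equation}

\begin{prop}\label{key}
Suppose that $b=1$ and $\Re(w)\le1$, or that $b=-\infty$ and $\Re(w)\ge1$. Let $\sigma=-1$ if both $w=1$ and $b=-\infty$, and let $\sigma=1$ otherwise. Then for every $N\ge1$, as real $n\to\infty$,
\[
 I_n(b)=\sum_{s=0}^{N-1}\frac{\sigma^{s+1}B_s}{n^{(s+1)/\mu}}+O\left(\frac1{n^{N/2}}\right),
\]
with an implied constant depending only on $w$, $v$ and $N$.
\end{prop}

\begin{proof}
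By hypothesis $(1-\Re(w))t\ge0$ for $t$ between $0$ and $b$. For these $t$,
\begin{equation}\label{dom}
 |e^{-nf(t)}|\le e^{-ng(t)}=e^{nt}(1-t)^n.
\end{equation}
Each of $y$, $y'$ and $(1-t)^v$ grows at most like a power of $1/(1-t)$ as $t\to1$, and at most like a power of $|t|$ as $t\to-\infty$. (For $w=1$, note that $y'=g'/(2y)$.) So the integrals below converge absolutely for large $n$. Using \eqref{E} as the definition of $E$ on all of $(-\infty,1)$, we have
\[
 I_n(b)=\sum_{s=0}^{N-1}c_s\int_0^b e^{-ny^\mu}y^sy'\,dt+\int_0^b e^{-nf}E\,dt.
\]

The integrals in the sum are exactly
\[
 \int_0^b e^{-ny^\mu}y^sy'\,dt=\frac{\sigma^{s+1}}{\mu\,n^{(s+1)/\mu}}\,\Gamma\left(\frac{s+1}{\mu}\right).
\]
Indeed, if $w=1$ then $y$ is real and tends to $\sigma\infty$ as $t\to b$, so the left side is $\int_0^{\sigma\infty}e^{-nu^2}u^s\,du$. If $w\ne1$ then the integrand has the primitive
\[
 -\frac{s!}{n^{s+1}}\,e^{-nf}\sum_{j=0}^s\frac{(nf)^j}{j!},
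\]
which equals $-s!/n^{s+1}$ at $0$ and tends to $0$ at $b$ by \eqref{dom}.

For the last integral, Lemma \ref{bur} shows that $|E|\,g^{-N/2}$ is bounded near $0$. It has at most power growth at $1$ and $-\infty$, so we can fix $n_0>0$ with
\[
 K:=\int_{-\infty}^1|E|\,g^{-N/2}e^{-n_0g}\,dt<\infty.
\]
Then for $n>n_0$, by \eqref{dom},
\[
 \left|\int_0^b e^{-nf}E\,dt\right|\le K\max_{x\ge0}\,x^{N/2}e^{-(n-n_0)x}
 =K\left(\frac{N}{2e(n-n_0)}\right)^{N/2}. \qedhere
\]
\end{proof}

It remains to read off the cases. From now on $R$ is a positive integer, real $n\to\infty$, and implied constants depend only on $w$, $v$ and $R$. We always take $N=2R+2$, so that the error in $nw\,I_n(b)$ is $O(n^{-R})$.

\section{The case $w=1$}

With the convention $0!!=(-1)!!=1$, define as in \cite{OS22}
\begin{align}
 \rho_r(v)&:=\delta_{r,0}-\sum_{m=0}^{2r+1}(-1)^m\binom{v}{2r+1-m}\sum_{k=0}^m\frac{(2r+2k)!!}{(-1)^kk!}\,
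 \dm_{m,k}\left(\frac13,\frac14,\frac15,\dots\right),\label{rho}\\
 \gamma_r(v)&:=\sum_{m=0}^{2r}(-1)^m\binom{v}{2r-m}\sum_{k=0}^m\frac{(2r+2k-1)!!}{(-1)^kk!}\,
 \dm_{m,k}\left(\frac13,\frac14,\frac15,\dots\right).\label{gam}
\end{align}

\begin{prop}\label{one}
For every $v\in\C$,
\begin{align}
 \theta_n(v)&=\sum_{r=0}^{R-1}\frac{\rho_r(v)}{n^r}+O\left(\frac1{n^R}\right),\label{theta}\\
 G_n(1;v)=\frac{e^n\,\Gamma(n+v+1)}{n^{n+v}}&=\sqrt{2\pi n}\left(\sum_{r=0}^{R-1}\frac{\gamma_r(v)}{n^r}+O\left(\frac1{n^R}\right)\right).\label{stir}
\end{align}
\end{prop}

\begin{proof}
Here $\mu=2$ and $a=1/2$. The factor $\Gamma(\alpha+k)/(\mu a^{\alpha+k})$ in \eqref{B} equals $(2r+2k)!!$ when $s=2r+1$, and $\frac12\sqrt{2\pi}\,(2r+2k-1)!!$ when $s=2r$. Hence
\[
 B_{2r+1}=\rho_r(v)-\delta_{r,0},\qquad B_{2r}=\tfrac12\sqrt{2\pi}\,\gamma_r(v).
\]
By \eqref{ST} and Proposition \ref{key},
\begin{align*}
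 S_n(1;v)&=1+\sum_{s=0}^{2R+1}B_s\,n^{(1-s)/2}+O(n^{-R}),\\
 T_n(1;v)&=-1+\sum_{s=0}^{2R+1}(-1)^sB_s\,n^{(1-s)/2}+O(n^{-R}).
\end{align*}
Half the difference gives \eqref{theta} and the sum gives \eqref{stir}.
\end{proof}

\section{The cases $w\ne1$}

The third family of coefficients in \cite{OS22} is
\begin{equation}\label{U}
 U_r(w;v):=\delta_{r,0}-\sum_{m=0}^r(-1)^m\binom{v}{r-m}\sum_{k=0}^m\frac{w}{(w-1)^{r+k+1}}\,\frac{(r+k)!}{k!}\,
 \dm_{m,k}\left(\frac12,\frac13,\frac14,\dots\right).
\end{equation}

\begin{prop}\label{notone}
Let $w,v\in\C$ with $w\ne1$. Then $S_n(w;v)$ when $\Re(w)\le1$, and $-T_n(w;v)$ when $\Re(w)\ge1$, are equal to
\[
 \sum_{r=0}^{R-1}\frac{U_r(w;v)}{n^r}+O\left(\frac1{n^R}\right).
\]
\end{prop}

\begin{proof}
Here $\mu=1$ and $a=1-w$. For $s=r$ the factor $\Gamma(\alpha+k)/(\mu a^{\alpha+k})$ in \eqref{B} is $(-1)^{r+k+1}(r+k)!/(w-1)^{r+k+1}$, and so $wB_r=U_r(w;v)-\delta_{r,0}$. Insert Proposition \ref{key} into \eqref{ST} and move the terms with $r\ge R$ into the error.
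\end{proof}

We can now state the main theorems, with the coefficients \eqref{rho}, \eqref{gam} and \eqref{U}. In keeping with the branch in \eqref{T}, $(we^{1-w})^n$ means $e^{n(\log w+1-w)}$. On $\mathcal S\cup\mathcal T$ this is $e^{-ni\varphi(w)}$ for the real number $\varphi(w):=\Im(w)-\arg w$.

\begin{theorem}\label{thS}
Let $w,v\in\C$ and $R\ge1$. As real $n\to\infty$,
\begin{align}
 S_n(1;v)&=\sum_{r=0}^{R-1}\frac1{n^r}\left(\rho_r(v)+\frac{\gamma_r(v)}2\sqrt{2\pi n}\right)+O\left(\frac1{n^{R-1/2}}\right),\label{s1}\\
 S_n(w;v)&=\sum_{r=0}^{R-1}\frac{U_r(w;v)}{n^r}+O\left(\frac1{n^R}\right)\qquad(w\in\mathcal X\cup\mathcal Y\cup\mathcal S),\label{s2}\\
 S_n(w;v)&=\sum_{r=0}^{R-1}\frac1{n^r}\left(U_r(w;v)+\gamma_r(v)\frac{e^{ni\varphi(w)}}{w^v}\sqrt{2\pi n}\right)+O\left(\frac1{n^{R-1/2}}\right)\quad(w\in\mathcal T),\label{s3}\\
 S_n(w;v)&=\frac{\sqrt{2\pi n}}{(we^{1-w})^nw^v}\left(\sum_{r=0}^{R-1}\frac{\gamma_r(v)}{n^r}+O\left(\frac1{n^R}\right)\right)\qquad(w\in\mathcal Z).\label{s4}
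\end{align}
\end{theorem}

\begin{theorem}\label{thT}
Let $w,v\in\C$ with $w\ne0$, and let $R\ge1$. As real $n\to\infty$,
\begin{align}
 T_n(1;v)&=\sum_{r=0}^{R-1}\frac1{n^r}\left(-\rho_r(v)+\frac{\gamma_r(v)}2\sqrt{2\pi n}\right)+O\left(\frac1{n^{R-1/2}}\right),\label{t1}\\
 T_n(w;v)&=-\sum_{r=0}^{R-1}\frac{U_r(w;v)}{n^r}+O\left(\frac1{n^R}\right)\qquad(w\in\mathcal X\cup\mathcal Z\cup\mathcal T),\label{t2}\\
 T_n(w;v)&=\sum_{r=0}^{R-1}\frac1{n^r}\left(-U_r(w;v)+\gamma_r(v)\frac{e^{ni\varphi(w)}}{w^v}\sqrt{2\pi n}\right)+O\left(\frac1{n^{R-1/2}}\right)\quad(w\in\mathcal S),\label{t3}\\
 T_n(w;v)&=\frac{\sqrt{2\pi n}}{(we^{1-w})^nw^v}\left(\sum_{r=0}^{R-1}\frac{\gamma_r(v)}{n^r}+O\left(\frac1{n^R}\right)\right)\qquad(w\in\mathcal Y).\label{t4}
\end{align}
\end{theorem}

\begin{proof}[Proof of Theorems \ref{thS} and \ref{thT}]
Since $S_n(1;v)$ and $T_n(1;v)$ are $\frac12G_n(1;v)\pm\theta_n(v)$, Proposition \ref{one} gives \eqref{s1} and \eqref{t1}. Let $w\ne1$. Proposition \ref{notone} is \eqref{s2} for $\Re(w)\le1$ and \eqref{t2} for $\Re(w)\ge1$. In the opposite half-planes, $S_n+T_n=G_n$ turns it into
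\begin{alignat*}{2}
 S_n(w;v)&=G_n(w;v)+\sum_{r=0}^{R-1}\frac{U_r(w;v)}{n^r}+O(n^{-R})\qquad&&(\Re(w)>1),\\
 T_n(w;v)&=G_n(w;v)-\sum_{r=0}^{R-1}\frac{U_r(w;v)}{n^r}+O(n^{-R})\qquad&&(\Re(w)<1,\ w\ne0).
\end{alignat*}
By \eqref{T} and \eqref{stir},
\begin{equation}\label{G}
 G_n(w;v)=\frac{G_n(1;v)}{(we^{1-w})^nw^v}
 =\frac{\sqrt{2\pi n}}{(we^{1-w})^nw^v}\left(\sum_{r=0}^{R-1}\frac{\gamma_r(v)}{n^r}+O\left(\frac1{n^R}\right)\right).
\end{equation}
On $\mathcal X$ this is exponentially small, which completes \eqref{s2} and \eqref{t2}. On $\mathcal T$ and $\mathcal S$ we have $1/(we^{1-w})^n=e^{ni\varphi(w)}$, which gives \eqref{s3} and \eqref{t3}. On $\mathcal Z$ and $\mathcal Y$ the prefactor in \eqref{G} is exponentially large. The error term of \eqref{G} then absorbs the bounded terms added to $G_n$, and we obtain \eqref{s4} and \eqref{t4}.
\end{proof}

\end{document}
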